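\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ox}{\mathcal{O}^{\times}}
\newcommand{\Mx}{\mathcal{M}^{\times}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Meromorphic Gerbes on Arbitrary Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on any complex manifold $X$ of dimension $n\ge 2$ the group $H^p(X,\Mx)/H^p(X,\Ox)$ has rank $2^{\aleph_0}$ for $2\le p\le 2n-2$, and that $H^p(X,\Mx)=0$ for $p>2n-2$. No divisor on $X$ is needed. For $p=1$ the non-vanishing holds on all surfaces and on all projective or Stein manifolds, but there are counterexamples in every dimension $n\ge4$. In every large dimension we find compact K\"ahler manifolds on which all meromorphic line bundles are trivial.
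\end{abstract}

\maketitle
{\tiny \tableofcontents }

\section{Introduction}

Throughout, $X$ is a connected, second countable complex manifold of dimension $n\ge 2$ with its analytic topology, and $m=n-1$. We write $\Ox\subset\Mx$ for the sheaves of invertible holomorphic and meromorphic functions, and $\D=\Mx/\Ox$ for the sheaf of divisors. They give the exact sequence
\begin{equation}\label{eqn:long}
H^p(X,\Ox)\to H^p(X,\Mx)\to H^p(X,\D)\stackrel{\delta}{\to}H^{p+1}(X,\Ox).
\end{equation}
Let $Q^p(X)$ be the cokernel of the first map. It measures the meromorphic line bundles ($p=1$), gerbes ($p=2$) and higher gerbes which are not equivalent to holomorphic ones. We prove the following.
\begin{enumerate}
\item[(a)] For every $X$ and every $2\le p\le 2n-2$, the group $Q^p(X)$ contains a free abelian group of rank $2^{\aleph_0}$. The classes can be chosen trivial outside any one given point (Theorem \ref{higher}).
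\item[(b)] For every $X$ and every $p\ge 2n-1$ we have $H^p(X,\Mx)=0$ (Theorem \ref{top}).
\item[(c)] The group $Q^1(X)$ contains a free abelian group of rank $2^{\aleph_0}$ if $X$ is a surface, or is quasi-projective, or is Stein (Theorem \ref{one}).
\item[(d)] We have $Q^1(X)=0$ for a very general complex torus of dimension $n\ge4$ (Corollary \ref{tori}). For every sufficiently large $n$ there is a compact K\"ahler manifold with $H^1(X,\Mx)=0$ (Theorem \ref{flat}).
\end{enumerate}
The rank in (a) and (c) is the largest possible, since every class is given by a \v{C}ech cocycle on a cover taken from a countable basis. Together these results decide, for all $n\ge2$ and $p\ge1$ except $(n,p)=(3,1)$, whether $Q^p(X)$ is non-zero for every $X$ of dimension $n$. We have not been able to settle that one case.

The method is to decompose $\D$ according to the maximal analytic continuations of germs of hypersurfaces, which we call leaves. Every complex manifold has many leaves, even if it has no divisors.

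\subsection{Comparison to earlier works}
Chen, Kerr and Lewis \cite{CKL} proved that on a projective manifold $\Mx$ is acyclic only in dimension one. They used cup products of rational functions with integral classes. Following Brylinski \cite{Br}, Ballico and Ben-Bassat \cite{BB} split off from $\D$ a summand for each divisor $D$ and obtained an injection
\[B:H^p(\tilde D,\Z)\to H^p(X,\D),\]
where $\tilde D$ is the normalization. Thus a divisor with $b_p(\tilde D)\neq0$ gives either a non-zero element of $Q^p(X)$ or a non-zero value of $\delta$. They found subgroups $\Z^t\subset Q^p(X)$ on projective manifolds under a vanishing hypothesis on the cohomology of $\cO$, and uncountably many independent classes on certain Stein manifolds. By (a), for $2\le p\le 2n-2$ the first of their two alternatives always holds, and neither a divisor nor a vanishing hypothesis is required. Our Theorem \ref{structure} extends their splitting, and the generic projection in Theorem \ref{higher} is borrowed from the proof of their Theorem 1.

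It is asked in \cite{BB} whether $H^1(X,\D)$ has classes which do not come from $B$, especially when $X$ has no divisors. The answer is yes for all the manifolds in (c) and no for those in (d).

The proof of (d) uses an extension property of Hartogs type for leaves. Its model is the theorem of Harvey and Lawson \cite{HL} on boundaries of varieties in $\C^n$; see \cite{Sa} for the boundary problem in K\"ahler manifolds. The idea of combining a K\"ahler metric with the trace of the Levi form comes from Grauert and Riemenschneider \cite{GR} and was developed by Napier and Ramachandran \cite{NR}. The approximation in Lemma \ref{estimate} imitates the classical proof of $W^{2,2}$ regularity on convex domains \cite{Gr}.

\section{The Main Technical Tools}

\subsection{Leaves and the Splitting of $\D$}
We use the classical space of analytic continuation. Let $\cH$ be the set of pairs $(x,Z)$, where $x\in X$ and $Z$ is an irreducible germ of hypersurface at $x$, and let $\nu:\cH\to X$ be the projection. If $Y$ is a reduced hypersurface in an open subset of $X$, the points of its normalization $\tilde Y$ over $x$ are the irreducible components of the germ $(Y,x)$. So $\tilde Y\subset\cH$. If $Y'$ is a second such hypersurface, then over the common domain both $\tilde Y$ and $\tilde Y'$ are open and closed in the normalization of $Y\cup Y'$. The sets $\tilde Y$ are therefore charts which make $\cH$ a Hausdorff normal complex space of pure dimension $m$. The map $\nu$ is holomorphic and has discrete fibers.

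A {\it leaf} of $X$ is a connected component $L$ of $\cH$. Each leaf is second countable by the Poincar\'e--Volterra theorem. We call $L$ {\it proper} if $\nu|_L$ is proper. The proper leaves are the normalizations of the irreducible divisors of $X$. Put $\D_L=(\nu|_L)_!\Z_L$, the direct image with proper supports.

\begin{thm}\label{structure}
We have $\D\cong\nu_!\Z_{\cH}=\bigoplus_L\D_L$, and $H^p(X,\D)=0$ for $p>2n-2$. If $\nu(L)$ is relatively compact in $X$, then $H^p(X,\D_L)=H^p_c(L,\Z)$. If $X$ is compact, then
\[H^p(X,\D)=\bigoplus_L H^p_c(L,\Z).\]
\end{thm}

\begin{proof}
A section of $\nu_!\Z_{\cH}$ over $U$ is a locally constant integer function on $\nu^{-1}(U)$ whose support is proper over $U$. This support is open and closed. By the proper mapping theorem it is the normalization of a hypersurface $Y\subset U$. Thus a section is a hypersurface with a non-zero integer attached to each irreducible component, that is, a divisor on $U$.

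Since the fibers of $\nu$ are discrete, $(\nu_!F)_x=\bigoplus_{\nu(y)=x}F_y$ for every sheaf $F$. This gives the decomposition and shows that $\nu_!$ is exact. Hence $H^p_c(X,\nu_!F)=H^p_c(\cH,F)$, and the last two assertions follow. Finally, $\cH$ is locally compact of topological dimension $2m$, so $\Z_{\cH}$ has a c-soft resolution of length $2m$. The functor $\nu_!$ preserves c-soft sheaves, and these are acyclic on $X$ \cite[\S2.5]{KS}. So $H^p(X,\D)=0$ for $p>2m$.
\end{proof}

Let $\D^{gl}$ be the sum of the $\D_L$ over the proper leaves. We call a subgroup of $H^p(X,\Mx)$ {\it large} if it is free abelian of rank $2^{\aleph_0}$ and maps injectively to $H^p(X,\D/\D^{gl})$. A large subgroup injects into $Q^p(X)$. Since $B$ factors through $H^p(X,\D^{gl})$, it also injects into the cokernel of $B$.

\subsection{Vanishing in High Degrees}

\begin{thm}\label{top}
For every $X$ and every $p\ge 2n-1$ we have $H^p(X,\Mx)=0$.
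\end{thm}

\begin{proof}
By Theorem \ref{structure} and (\ref{eqn:long}) it suffices to show that $\delta:H^{p-1}(X,\D)\to H^p(X,\Ox)$ is onto. Since $p>n$, the exponential sequence gives $H^p(X,\Ox)\cong H^{p+1}(X,\Z)$. This group is zero unless $p=2n-1$ and $X$ is compact, and then it is generated by the class of a point $x$. Let $Z$ be a smooth hypersurface through $x$ in a ball $U$. On $U$, the composite $\Z_Z\to\D\to\Ox[1]\to\Z[2]$ is the element of $H^2_Z(U,\Z)$ given by the winding number of an equation of $Z$. Up to sign this is the Thom class. So
\[H^{2n-2}_{\{x\}}(Z,\Z)\to H^{2n-2}_{\{x\}}(X,\D)\to H^{2n-1}_{\{x\}}(X,\Ox)\to H^{2n}_{\{x\}}(X,\Z)\]
is an isomorphism, and the class of $x$ comes from the image of $\delta$.
\end{proof}

\subsection{Natural Boundaries}
The series $h(\zeta)=\sum_{k\ge1}2^{-k}\zeta^{k!}$ is bounded on the unit disc $\mathbb D$. By Hadamard's gap theorem it extends across no point of the unit circle. Hence $H(z)=h(z_1)+\dots+h(z_m)$ extends across no boundary point of $\mathbb D^m$. On an annulus $A=\{r<|z|<2r\}$, call a holomorphic function {\it admissible} if it is bounded and extends across no boundary point. An example is $h(z/2r)+h(r/z)$.

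\begin{lemma}\label{boundary}
(i) Let $P(z,w)$ be an irreducible homogeneous polynomial on $\C^m\times\C$ which is monic in $w$. For $t\ne0$ put
\[C_t=\{(z,w)\in\mathbb D^m\times\C\ :\ P(z,w-tH(z))=0\}.\]
If a coordinate ball of $X$ contains the closure of $C_t$, then $\tilde C_t$ is a non-proper leaf of $X$.

(ii) Let $g$ be admissible on $A$, let $W$ be a surface with a chart containing the closure of the graph $\Gamma_g$, and let $U$ be a polydisc or a point. Then $\Gamma_g\times U$ is a non-proper leaf of $W\times U$.
\end{lemma}

\begin{proof}
(i) A shear and a radial rescaling make $\tilde C_t$ homeomorphic to the normalization of the cone $P=0$. So it is a connected open subset of a leaf $L$. Suppose that it has a boundary point $y\in L$, and let $N$ be a small connected open neighborhood of $y$. Since $\tilde C_t$ is finite over $\mathbb D^m$, the map $z:N\to\C^m$ has generic rank $m$, and all boundary points of $\tilde C_t$ lie over $\partial\mathbb D^m$.

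Let $N'\subset N$ be the set of smooth points where $z$ is a local biholomorphism and the discriminant of $P$ is non-zero. It is dense in $N$, and it is connected because $N$ is normal. If $N'\subset\tilde C_t$, then some $|z_j|$ attains its maximum on $N$ at $y$, which is impossible. So $N'$ contains a boundary point $y'$ of $\tilde C_t$. Near $y'$ the leaf is the graph of a holomorphic function $w(z)$ on a small ball $U'$, and the roots of $P(z,\cdot)$ are holomorphic on $U'$. The part of this graph over the connected set $U'\cap\mathbb D^m$ lies in $\tilde C_t$. There $tH=w-\rho$ for one of the roots $\rho$. Thus $H$ extends across $z(y')$, a contradiction. So $L=\tilde C_t$. It is not proper because $C_t$ is not closed in $X$.

(ii) The same argument applies, with $P=w$. Boundary points now lie over $\partial A\times U$, and the maximum principle is applied to $z$ or to $1/z$.
\end{proof}

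\section{Producing Leaves With Interesting Topology}

A leaf with compactly supported cohomology gives classes in $H^p(X,\D)$. To lift them to $H^p(X,\Mx)$ we must make $\delta$ vanish. In degrees $p\ge2$ this can be done at a single point.

\begin{thm}\label{higher}
Let $X$ be any complex manifold of dimension $n\ge2$, let $x\in X$, and let $2\le p\le 2n-2$. Then $H^p(X,\Mx)$ contains a large subgroup which restricts to zero on $X\setminus\{x\}$.
\end{thm}

\begin{proof}
Let $S$ be an abelian variety of dimension $m-1$ with a projectively normal embedding, and let $V$ be its affine cone. (For $n=2$, $S$ is a point and $V=\C$.) The link $K$ of $V$ is a circle bundle over $S$. By the Gysin sequence, for $0\le j\le m-1$,
\[b_j(K)\ge\binom{2m-2}{j}-\binom{2m-2}{j-2}>0.\]
Poincar\'e duality gives $b_j(K)>0$ for all $0\le j\le 2m-1$. So there is a class $a$ of infinite order in $H^p_{\{0\}}(V,\Z)\cong H^{p-1}(K,\Z)$.

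A general linear map presents $V$ as the normalization of a cone $\{P=0\}\subset\C^n$, with $P$ as in Lemma \ref{boundary}. Only the vertex lies over $0$, so $a$ defines a class $a_0\in H^p_{\{0\}}(\C^n,\D)$. Identify a neighborhood of $x$ with a large ball around $0$ in $\C^n$. For $0<t\le1$ the shear
\[\phi_t(z,w)=(z,w+tH(z))\]
fixes $0$ and carries $a_0$ to a class $a_t\in H^p_{\{x\}}(X,\D)$. This class belongs to the summand of the non-proper leaf $L_t=\tilde C_t$. These leaves are distinct, since the sum of the roots of $P(z,w-tH(z))$ determines $t$. Each $L_t$ is an open cone over $K$, so the image of $a_t$ in $H^p(X,\D_{L_t})=H^p_c(L_t,\Z)$ has infinite order.

We claim that $\delta a_t\in H^{p+1}_{\{x\}}(X,\Ox)$ does not depend on $t$. The group $H^q_{\{0\}}(\C^n,\Z)$ vanishes for $q\ne2n$. The group $H^q_{\{0\}}(\C^n,\cO)$ vanishes for $q\neq n$, and for $q=n$ it consists of the Laurent series on $(\C^{\times})^n$ in which all exponents are negative. The exponential sequence therefore gives
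\[H^{p+1}_{\{0\}}(\C^n,\Ox)\cong\begin{cases}H^n_{\{0\}}(\C^n,\cO)&\text{if }p=n-1,\\ H^{2n}_{\{0\}}(\C^n,\Z)&\text{if }p=2n-2,\\ 0&\text{otherwise.}\end{cases}\]
In the second case the claim holds because the $\phi_t$ preserve orientation. In the first case consider the dilation of $\C^n$ by $2$. It lifts to a dilation of $V$, which acts trivially on $H^p_{\{0\}}(V,\Z)$, so it fixes $\delta a_0$. But it fixes no non-zero Laurent series with negative exponents. Hence $\delta a_0=0$, and so $\delta a_t=0$. This proves the claim.

The classes $a_t-a_1$, for $0<t<1$, therefore lift to $H^p_{\{x\}}(X,\Mx)$. Projection to the summands $\D_{L_t}$ shows that the images of the lifts in $H^p(X,\Mx)$ generate a large subgroup.
\end{proof}

This construction gives nothing for $p=1$, because the link of a normal point is connected. We use annuli instead, and the vanishing of $\delta$ becomes a global problem.

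\begin{thm}\label{one}
The group $H^1(X,\Mx)$ contains a large subgroup in each of the following cases.

\quad (i) $X$ is any complex surface.

\quad (ii) There is a holomorphic map $f:X\to\PP^k$, with $k\ge2$, which is a submersion at some point. This holds if $X$ is quasi-projective or Stein.
\end{thm}

\begin{proof}
(i) Take $N>\dim H^2(X,\cO)$. This dimension is finite if $X$ is compact, and it is zero otherwise by Malgrange's theorem \cite{Ma}. Fix an admissible $g$ on $A$. For $t\in T=\mathbb D^N$ put $g_t=g+t_1z+\dots+t_Nz^N$, and place all the graphs $\Gamma_{g_t}$ in one large coordinate ball of $X$. They are distinct non-proper leaves by Lemma \ref{boundary}. A generator of $H^1_c(A,\Z)$ gives a class $a_t\in H^1(X,\D)$ of infinite order in the summand of $\Gamma_{g_t}$. It suffices to show that $\delta a_t=\delta a_0$ for $2^{\aleph_0}$ values of $t$, since the differences $a_t-a_0$ then lift to generators of a large subgroup.

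The graphs form a locally closed hypersurface $\Gamma\cong A\times T$ of $X\times T$. The extension by zero $\Z_\Gamma$ is a subsheaf of $\D_{X\times T}$. Its preimage in $\Mx$ is an extension of $\Z_\Gamma$ by $\Ox$ whose sections restrict to invertible meromorphic functions on each slice $X\times\{t\}$. The generator of $H^1_c(A,\Z)$ is supported on a circle, and the product of this circle with $T$ is closed in $X\times T$. So we obtain a class in $H^1(X\times T,\Z_\Gamma)$ whose coboundary $\xi\in H^2(X\times T,\Ox)$ restricts to $\delta a_t$ on each slice.

Since $T$ is contractible, $\xi-\mathrm{pr}_X^*\delta a_0$ has zero image in $H^3(X\times T,\Z)$. So it lifts to some $\eta\in H^2(X\times T,\cO)$. Let $\eta_t\in H^2(X,\cO)$ be its restriction to the slice over $t$. If $X$ is not compact, then $\eta_t=0$. If $X$ is compact, represent $\eta$ by a $\bar\partial$-closed form. For each holomorphic $2$-form $\Omega$ on $X$ the fiber integral of $\eta\wedge\Omega$ is holomorphic on $T$, so $t\mapsto\eta_t$ is holomorphic by Serre duality. In both cases $\{t:\eta_t=\eta_0\}$ is an analytic set of positive dimension, by the choice of $N$. On this set $\delta a_t=\delta a_0$.

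(ii) We may suppose that $f$ is a submersion at $x$ and that $f(x)=[1:0:\dots:0]$. With $u=(u_1,\dots,u_{k-2})$, the map
\[(z,w,u)\mapsto\Big[1:u_1:\dots:u_{k-2}:z+\sum_{j=1}^{k-2}z^{j+1}u_j:w\Big]\]
identifies a small polydisc $W\times U\subset\C^2\times\C^{k-2}$ with a neighborhood of $f(x)$. After shrinking, $f$ is the projection $W\times U\times U'\to W\times U$ near $x$, for a polydisc $U'$. Choose $A$ and an admissible $g$ so small that the closure of $\Gamma_g$ lies in $W$. For $0<s\le1$ define $\mu_s:A\times\PP^{k-2}\to\PP^k$ by
\[\mu_s(z,[u_0:\dots:u_{k-2}])=\Big[u_0:\dots:u_{k-2}:\sum_{j=0}^{k-2}z^{j+1}u_j:s\,g(z)u_0\Big].\]
The fibers of $\mu_s$ are finite, since the image point determines $[u_0:\dots:u_{k-2}]$ and a non-trivial polynomial equation for $z$. Direct image of cycles therefore defines a map of sheaves $\mu_{s!}\Z\to\D_{\PP^k}$. Let $b_s\in H^1(\PP^k,\D)$ be the image of a generator of
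\[H^1(\PP^k,\mu_{s!}\Z)=H^1_c(A\times\PP^{k-2},\Z)=\Z.\]
As $H^2(\PP^k,\Ox)=0$, it lifts to $H^1(\PP^k,\Mx)$. The map $f$ is a submersion on a dense open set, so the lift can be pulled back to a class $e_s\in H^1(X,\Mx)$.

Over $W\times U$ the map $\mu_s$ is an isomorphism from $A\times U$ to $\Gamma_{sg}\times U$. So the image of $e_s$ in $H^1(W\times U\times U',\D)$ lies in the summand of the non-proper leaf $\Gamma_{sg}\times U\times U'$. It has infinite order there, because its restriction to $W\times\{0\}\times\{0\}$ generates $H^1(W,\Z_{\Gamma_{sg}})=H^1_c(A,\Z)$. These leaves are distinct, and the restriction of $\D^{gl}$ to the polydisc involves only proper leaves of the polydisc. Hence the $e_s$ generate a large subgroup.

If $X$ is quasi-projective, we can take for $f$ a general linear projection to $\PP^n$. If $X$ is Stein, we can take two holomorphic functions with independent differentials at a point.
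\end{proof}

\section{Consequences and Examples}

\subsection{The Question of Chen, Kerr, and Lewis}
It was asked in \cite{CKL} whether $\Mx/\C(X)^{\times}$ is acyclic on a projective manifold, where $\C(X)^\times$ is the constant sheaf. The counterexample $X=\PP^2$ was given in \cite{BB}. We can now answer the question for every $X$ and every degree.

\begin{corollary}
Let $X$ be projective of dimension $n\ge2$, and let $p\ge1$. Then $H^p(X,\Mx)\ne0$ if and only if $p\le2n-2$, and $H^p(X,\Mx/\C(X)^{\times})\ne0$ if and only if $p\le2n-1$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems \ref{top}, \ref{higher} and \ref{one}. The map $\Mx\to\D/\D^{gl}$ factors through $\Mx/\C(X)^{\times}$, so large subgroups inject into $H^p(X,\Mx/\C(X)^{\times})$. For $p\ge2n-1$, Theorem \ref{top} identifies this group with $H^{p+1}(X,\C(X)^{\times})$. That is $\C(X)^{\times}$ for $p=2n-1$ and zero for larger $p$.
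\end{proof}

\subsection{Complex Tori}
The next theorem shows that Theorem \ref{higher} does not extend to $p=1$. Its analytic input is Proposition \ref{lefschetz}, which is proved in section \ref{analysis}.

\begin{thm}\label{kahler}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge4$ such that $H^4(X,\Q)\to H^4(X,\cO)$ is injective. Then $H^0(X,\D)=H^1(X,\D)=0$. Consequently
\[H^1(X,\Mx)\cong Pic(X),\]
and no non-trivial holomorphic gerbe on $X$ is meromorphically trivial.
\end{thm}

\begin{proof}
Let $L$ be a leaf and $\gamma\in H_{2n-4}(L,\Q)$. Represent $\gamma$ by a cycle in a semianalytic triangulation \cite{Lo} compatible with a stratification of $L$ by complex manifolds. The strata have dimension less than $n$, so every form of type $(n,n-4)$ on $X$ pulls back to zero on each of them. Hence all harmonic forms of this type have integral zero on $\nu_*\gamma$. This says that the Poincar\'e dual of $\nu_*\gamma$, which lies in $H^4(X,\Q)$, has no $(0,4)$ component. By hypothesis $\nu_*\gamma=0$.

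It follows that $\nu^*[\omega]^{n-2}=0$ in $H^{2n-4}(L,\R)$, where $\omega$ is a K\"ahler form. Then $L$ is not compact, since it would have volume zero. Thus $H^0_c(L,\Z)=H^0_c(L,\R/\Z)=0$, and $H^1_c(L,\Z)$ injects into $H^1_c(L,\R)$. The last group is zero by Proposition \ref{lefschetz}. Now apply Theorem \ref{structure} and the long exact sequence.
\end{proof}

\begin{lemma}\label{general}
Let $V=\bigoplus_i V_i\otimes\Q^{2k_i}$ be a finite-dimensional rational vector space, with all $k_i\ge4$. Give $V_\R$ the complex structure $\bigoplus_i 1\otimes J_i$, where $(J_i)$ is a very general tuple of complex structures on the spaces $\R^{2k_i}$. Then for $q\le4$ every non-zero $\alpha\in\bigwedge^qV^*$ has a non-zero $(0,q)$ component.
\end{lemma}

\begin{proof}
The structures $J_i$ correspond to their $(0,1)$ subspaces $W_i\subset\C^{2k_i}$, which range over an open subset of $\prod_i Gr(k_i,\C^{2k_i})$. The $(0,q)$ component of $\alpha$ is its restriction to $\bigoplus_i V_i\otimes W_i$, so its vanishing is an algebraic condition on $(W_i)$. Now $\alpha$ is non-zero on some $q$-tuple of decomposable tensors. As $q\le k_i$, we can choose the $W_i$ to contain the second factors of these tensors. So the condition defines a proper subvariety. There are only countably many $\alpha$.
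\end{proof}

Taking $V=\Q^{2n}$ we get the following from Theorem \ref{kahler}.

\begin{corollary}\label{tori}
If $X$ is a very general complex torus of dimension $n\ge4$, then $H^1(X,\D)=0$ and $H^1(X,\Mx)=Pic^0(X)$. In particular $Q^1(X)=0$.
\end{corollary}

\subsection{Manifolds Without Meromorphic Line Bundles}
We remove the Picard group by passing to a free quotient of a torus.

\begin{thm}\label{flat}
For every sufficiently large $n$ there is a compact K\"ahler manifold $X$ of dimension $n$ with $H^1(X,\Mx)=0$.
\end{thm}

\begin{proof}
By a theorem of Hiller and Sah \cite{HS}, a finite group in which no non-trivial cyclic Sylow subgroup has a normal complement is the holonomy group of a compact flat manifold with $b_1=0$. This applies to the simple group $G=A_5$. Let $\Pi_0$ be the fundamental group of such a manifold and $\Lambda_0$ its lattice of translations, of rank $d$. Let $\Lambda_1$ and $\Lambda_2$ be the lattices of vectors with sum zero in the permutation representations of $G$ acting transitively on five and on six letters. None of the three lattices has a non-zero invariant vector. For $k_0,k_1,k_2\ge4$ put
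\[\Pi=\big(\Lambda_0^{2k_0-1}\oplus\Lambda_1^{2k_1}\oplus\Lambda_2^{2k_2}\big)\rtimes\Pi_0,\qquad V=\bigoplus_{i=0}^2\Lambda_i\otimes\Q^{2k_i}.\]
The group $\Pi$ is torsion free. It acts freely, properly and cocompactly on $V_\R$ by affine maps, with group of linear parts $G$.

Since $H^1(\Pi,\Q)=(V^*)^G=0$, the commutator subgroup $\Pi'$ has finite index. It is also perfect. Indeed $\Pi''$ maps onto $G$, so $\Pi/\Pi''$ is a quotient of the lattice of translations. It is therefore abelian, and $\Pi''=\Pi'$.

Give $V_\R$ a complex structure as in Lemma \ref{general}. It commutes with $G$, so $X=V_\R/\Pi'$ is a compact K\"ahler manifold with $H_1(X,\Z)=0$ and $H^q(X,\Q)=(\bigwedge^qV^*)^G$. The case $q=4$ of the lemma and Theorem \ref{kahler} give $H^1(X,\Mx)=Pic(X)$. Since $H_1(X,\Z)=0$, we have $H^1(X,\cO)=0$ and $H^2(X,\Z)$ is torsion free. By the case $q=2$, the map $H^2(X,\Z)\to H^2(X,\cO)$ is then injective. Hence $Pic(X)=0$. Finally, $\dim X=dk_0+4k_1+5k_2$ takes every value $\ge4d+48$.
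\end{proof}

\section{Analysis on the Leaves}\label{analysis}

In this section $(X,\omega)$ is compact K\"ahler, $n\ge3$, and $L$ is a leaf. Let $L^\circ\subset L$ be the set of smooth germs. Its complement is a nowhere dense analytic subset. The map $\nu$ immerses $L^\circ$ in $X$ and induces a K\"ahler metric on it, which need not be complete. We omit $\nu^*$ from the notation for forms. Unless a domain is indicated, integrals and $L^2$ norms $\|\cdot\|$ are taken over $L^\circ$. As usual $W^{1,2}_0$ is the closure of $C^\infty_c$ in the norm $(\|v\|^2+\|dv\|^2)^{1/2}$.

Put $\omega_k=\omega^k/k!$. For a $1$-form $\alpha$ put $J\alpha=i(\alpha^{0,1}-\alpha^{1,0})$, and for a function $v$ put $d^cv=Jdv$. Then $\mathrm{tr}\,dJ\alpha=-d^*\alpha$ and $\Delta=\mathrm{tr}\,dd^c$. For real $1$-forms $\alpha,\beta$ and a real $(1,1)$-form $\gamma$ we have
\begin{equation}\label{eqn:pointwise}
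\alpha\wedge J\beta\wedge\omega_{m-1}=\langle\alpha,\beta\rangle\,\omega_m,\qquad
\gamma^2\wedge\omega_{m-2}=\big((\mathrm{tr}\,\gamma)^2-|\gamma|^2\big)\,\omega_m.
\end{equation}

\subsection{Forms on a leaf}
Let $\mathcal A^\bullet_X$ be the real de Rham complex of $X$. A {\it tame form} on $L$ is a section of $\nu^{-1}\mathcal A^\bullet_X$. Inverse image is exact, so this complex resolves $\R_L$. Since $\nu$ is locally finite, bump functions on $X$ give tame partitions of unity on $L$. Tame forms therefore compute $H^*(L,\R)$ and $H^*_c(L,\R)$, together with their products. A tame form with compact support is bounded on $L^\circ$, and its support has finite volume.

\begin{lemma}\label{stokes}
Let $\sigma$ be a tame $(2m-2)$-form with compact support in $L$. Let $\alpha$ be a smooth $1$-form on $L^\circ$ with $\alpha,d\alpha\in L^2$. Then $\int d(\sigma\wedge\alpha)=0$.
\end{lemma}

\begin{proof}
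Using a partition of unity, we may assume that near the support of $\sigma$ there is a holomorphic function $F\not\equiv0$, with $|F|<1/e$, which vanishes outside $L^\circ$. Put $\lambda=\log\log(1/|F|)$. The form $d\lambda\wedge d^c\lambda\wedge\omega_{m-1}$ is locally integrable, as one sees on a resolution where $F$ is locally a monomial. Let $\theta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\theta_k=\theta(\lambda-k)$. Then $\theta_k\sigma$ has compact support in $L^\circ$. On the support of $\sigma$ we have $\theta_k\to1$ almost everywhere and $d\theta_k\to0$ in $L^2$. Let $k\to\infty$ in $\int d(\theta_k\sigma\wedge\alpha)=0$.
\end{proof}

\subsection{An estimate from pseudoconvexity}
The next lemma uses the fact that a leaf cannot be continued further.

\begin{lemma}\label{estimate}
Let $v\in W^{1,2}_0(L^\circ)$ be real and smooth, with $\Delta v\in L^2$. Then $\|dd^cv\|\le\|\Delta v\|$.
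\end{lemma}

\begin{proof}
Let $U\subset X$ be a coordinate unit ball and let $0\le\phi\in C_c^\infty(U)$. We will show that
\begin{equation}\label{eqn:local}
\int\phi\,|dd^cv|^2\omega_m\le\int\phi\,(\Delta v)^2\omega_m+\int dv\wedge d^cv\wedge dd^c\phi\wedge\omega_{m-2}.
\end{equation}
The lemma follows by summing over a finite partition of unity on $X$, because the last terms add up to zero.

Pick a point in each of the countably many components of $L^\circ\cap\nu^{-1}(U)$. Rotate the coordinates $(z,w)\in\C^m\times\C$ so that the $w$-axis is transverse to $L^\circ$ at all these points. Let $\Omega\subset L^\circ\cap\nu^{-1}(U)$ be the set of germs which are graphs $w=f(z)$. Its complement is a nowhere dense analytic subset. Since $L$ is open and closed in $\cH$, the set $\Omega$ is a union of components of the open subset
\[\{(z,f)\ :\ |z|^2+|f(z)|^2<1\}\]
of the \'etale space of $\cO_{\C^m}$. The components of that \'etale space are the unramified domains of existence of holomorphic functions, which are Stein by the theorems of Cartan--Thullen and Oka \cite{Ok}. So $\Omega$ is Stein. Exhaust it by relatively compact pseudoconvex open sets $\Omega_j$ with smooth boundary.

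Take $\psi\in C^\infty_c(U)$ equal to $1$ near the support of $\phi$, and put $u=\psi v$. The forms $d\psi$ and $dd^c\psi$ are bounded on $L^\circ$, so $\Delta u\in L^2$. Nowhere dense analytic sets have zero capacity (use the functions $\theta_k$ above), so $u\in W^{1,2}_0(\Omega)$. Let $u_j\in C^\infty(\overline\Omega_j)$ solve
\[(1-\Delta)u_j=(1-\Delta)u\ \text{ on }\Omega_j,\qquad u_j=0\ \text{ on }\partial\Omega_j.\]
This is the orthogonal projection of $u$ to $W^{1,2}_0(\Omega_j)$, so $u_j\to u$ in $W^{1,2}_0(\Omega)$. The equation shows that $\Delta u_j$, extended by zero, tends to $\Delta u$ in $L^2$. Elliptic regularity gives smooth convergence on compact sets.

Apply Stokes' theorem to $\phi\,d^cu_j\wedge dd^cu_j\wedge\omega_{m-2}$, and integrate the term containing $d\phi$ by parts twice, using $u_j=0$ on the boundary. We get
\begin{multline*}
\int_{\Omega_j}\big(\phi\,(dd^cu_j)^2+du_j\wedge d^cu_j\wedge dd^c\phi\big)\wedge\omega_{m-2}\\
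=\int_{\partial\Omega_j}\phi\,d^cu_j\wedge dd^cu_j\wedge\omega_{m-2}.
\end{multline*}
Write $u_j=gr$ near the boundary, where $r$ is a defining function of $\Omega_j$. The boundary integrand is $\phi g^2\,d^cr\wedge dd^cr\wedge\omega_{m-2}$, which is non-negative by pseudoconvexity. By (\ref{eqn:pointwise}), inequality (\ref{eqn:local}) therefore holds for $u_j$ on $\Omega_j$. Letting $j\to\infty$, with Fatou's lemma on the left, we obtain it for $u$ and hence for $v$.
\end{proof}

\subsection{The first cohomology of a leaf}

\begin{proposition}\label{lefschetz}
Cup product with $\nu^*[\omega]^{m-1}$ is an injective map $H^1_c(L,\R)\to H^{2m-1}_c(L,\R)$.
\end{proposition}

\begin{proof}
Let $c\neq 0$ be a closed tame $1$-form with compact support. Suppose that $c\wedge\omega_{m-1}=d\sigma$, where $\sigma$ is tame with compact support. We must find a compactly supported primitive of $c$.

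\quad (a) We first find a primitive in $W^{1,2}_0(L^\circ)$. For $\epsilon>0$ let $v_\epsilon$ minimize $\|c-dv\|^2+\epsilon\|v\|^2$ on this space, and put $\beta=c-dv_\epsilon$. Then $(\beta,d\varphi)=\epsilon(v_\epsilon,\varphi)$ for all $\varphi\in W^{1,2}_0(L^\circ)$. So $v_\epsilon$ is smooth and
\[\mathrm{tr}\,dJ\beta=-\epsilon v_\epsilon,\qquad (c,\beta)=\|\beta\|^2+\epsilon\|v_\epsilon\|^2.\]
In particular $\Delta v_\epsilon\in L^2$. By Lemma \ref{estimate} and (\ref{eqn:pointwise}), we have $dd^cv_\epsilon\in L^2$ and $\int(dd^cv_\epsilon)^2\wedge\omega_{m-2}\ge0$. Lemma \ref{stokes}, applied to the closed tame form $dJc\wedge\omega_{m-2}$, gives
\[\int(dJc)^2\wedge\omega_{m-2}=\int dJc\wedge dd^cv_\epsilon\wedge\omega_{m-2}=0.\]
Hence $\int(dJ\beta)^2\wedge\omega_{m-2}\ge0$. The form $dJ\beta$ has type $(1,1)$ because $\beta$ is closed. So (\ref{eqn:pointwise}) yields $\|dJ\beta\|\le\epsilon\|v_\epsilon\|$. Using Lemma \ref{stokes} again,
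\[\|\beta\|^2+\epsilon\|v_\epsilon\|^2=\int c\wedge J\beta\wedge\omega_{m-1}=-\int\sigma\wedge dJ\beta\le\epsilon\|\sigma\|\,\|v_\epsilon\|.\]
Thus $\|v_\epsilon\|\le\|\sigma\|$ and $\|\beta\|^2\le\epsilon\|\sigma\|^2$. A weak limit as $\epsilon\to0$ gives $v\in W^{1,2}_0(L^\circ)$ with $dv=c$.

Since $L$ is normal, $L^\circ$ meets every connected open set in a connected set. So $v$ differs from each local tame primitive of $c$ by a constant, and it extends to a tame primitive on $L$.

\quad (b) Suppose that the support of $v$ is not compact. The function $v$ is locally constant outside the compact support $K$ of $c$. Only finitely many components of $L\setminus K$ leave a given compact neighborhood of $K$, since each of them meets its boundary. So there is a component $E$ on which $v$ is a non-zero constant and which contains a sequence $y_j$ with no accumulation point in $L$. As $v\in L^2$, the volume of $E$ is finite. We may assume that $\nu(y_j)$ converges to a point $x\in X$.

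The fiber $\nu^{-1}(x)$ is closed and discrete, so $K$ has a compact neighborhood $K'$ whose boundary misses it. Choose a ball $U$ around $x$ disjoint from $\nu(\partial K')$. The set $E'=(E\setminus K')\cap\nu^{-1}(U)$ is open and closed in $L\cap\nu^{-1}(U)$, and it contains $y_j$ for large $j$. Integration over $E'$ defines a positive current $T$ of bidimension $(m,m)$ and finite mass on $U$.

This current is closed. Indeed, let $\alpha$ be a test form of degree $2m-1$ on $U$, and let $\varphi_k\in C_c^\infty(L^\circ)$ tend to $v$ in $W^{1,2}_0$. Then $\varphi_k\alpha$ restricts to a compactly supported form on $E'\cap L^\circ$, and $\alpha$, $d\alpha$ are square integrable on $E'$. Since $dv=0$ on $E'$,
\[v|_E\int_{E'}d\alpha=\lim_k\int_{E'}\varphi_k\,d\alpha=-\lim_k\int_{E'}d\varphi_k\wedge\alpha=0.\]

By Siu's theorem \cite{Si}, the set where a closed positive current of bidimension $(m,m)$ has Lelong number at least $1$ is analytic of dimension at most $m$. For $T$ this set contains $\nu(E')$. Let $Y\subset U$ be the union of its components of dimension $m$. Every point of $E'$ is then a local branch of $Y$, that is, $E'\subset\tilde Y\subset\cH$. As $\tilde Y\to U$ is proper, the $y_j$ accumulate in $\cH$, and hence in its closed subset $L$. This contradiction shows that $v$ has compact support.
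\end{proof}

\section{Open Questions}
Is there a complex threefold with $Q^1(X)=0$? Proposition \ref{lefschetz} holds for $n=3$, but the type argument in Theorem \ref{kahler} needs $n\ge4$, and we do not know the answer for a very general torus of dimension three. What is the least dimension $n\ge2$ in which $H^1(X,\Mx)$ can vanish? By Theorem \ref{one} it is at least three. Finally, our examples with $Q^1(X)=0$ have no divisors. Can $Q^1(X)$ vanish when $X$ has a divisor with $b_1(\tilde D)\ne0$?

\end{document}
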